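\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill $\square$\smallskip}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gl}{\widehat{\mathfrak{gl}}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The $q$-$\gl_N$ hierarchy and the $q$-Painlev\'e equation of type $E_8^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-Painlev\'e equation of type $E_8^{(1)}$, the top $q$-difference equation in Sakai's list, is obtained as a similarity reduction of the $q$-$\gl_3$ hierarchy with three first-order times in each component. It is also obtained from the $q$-$\gl_6$ hierarchy of Kakei and Kikuchi, with no additional times. Both reductions give every generic solution. The same calculation yields the equation of type $E_7^{(1)}$, and leads to a proof of Nobukawa's conjecture on the Weyl group symmetry of the underlying $3\times3$ linear system.
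\end{abstract}

\section{Introduction}
Kakei and Kikuchi \cite{KK} introduced a $q$-analogue of the $\gl_N$ Drinfel'd--Sokolov hierarchy. For $N=3$ they showed that a similarity reduction, followed by a $q$-Laplace transformation, gives the $q$-Painlev\'e VI equation of Jimbo and Sakai \cite{JS}. In Sakai's classification \cite{Sakai} this equation has symmetry type $D_5^{(1)}$. Three $q$-difference equations lie above it, of types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. We denote them by $q$-P$(E_n)$.

A number of related reductions are known. Equations of type $A$ come from the $q$-KP hierarchy \cite{KNY02}, and higher order analogues of $q$-Painlev\'e VI from a $q$-Drinfel'd--Sokolov hierarchy \cite{Suzuki}. The linear system in \cite{KK} has degree one in the spectral variable. Park \cite{Park} derived $q$-P$(E_6)$ from a $3\times3$ system of this kind, and Ma \cite{Ma} constructed the deformations in any rank. Tsuda obtained $q$-P$(E_6)$ as a similarity reduction of the lattice $q$-UC hierarchy, and asked whether $q$-P$(E_7)$ and $q$-P$(E_8)$ are reductions of some integrable hierarchy \cite[Remark 1.3(iii)]{Tsuda}. Ormerod and Rains \cite[Section 6]{OR} later obtained the type $E_7^{(1)}$ as a reduction of the lattice Schwarzian KdV equation. To our knowledge the case $E_8^{(1)}$ has remained open, and our aim is to settle it.

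We use the standard forms of the equations \cite[Section 8.1]{KNY17}. The parameters satisfy $\kappa_1^2\kappa_2^2=q\nu_1\cdots\nu_8$ and evolve by $\overline{\kappa}_1=\kappa_1/q$, $\overline{\kappa}_2=q\kappa_2$, $\overline{\nu}_i=\nu_i$. An underline denotes the inverse evolution. Put
\[
[f,\kappa]_t=t+\frac{\kappa}{t}-f,\qquad
\mathcal{U}(t)=t^{-4}\prod_{i=1}^8(t-\nu_i).
\]
Then $q$-P$(E_8)$ is the system
\begin{equation}\label{E8}
\begin{aligned}
\frac{[f,\kappa_1]_t\,[\overline f,\kappa_1/q]_t}
{[f,\kappa_1]_{t'}\,[\overline f,\kappa_1/q]_{t'}}
&=\frac{\mathcal{U}(t)}{\mathcal{U}(t')}
&&(t+t'=g,\ tt'=\kappa_2),\\
\frac{[g,\kappa_2]_t\,[\underline g,\kappa_2/q]_t}
{[g,\kappa_2]_{t'}\,[\underline g,\kappa_2/q]_{t'}}
&=\frac{\mathcal{U}(t)}{\mathcal{U}(t')}
&&(t+t'=f,\ tt'=\kappa_1),
\end{aligned}
\end{equation}
and $q$-P$(E_7)$ is the system
\begin{equation}\label{E7}
\begin{aligned}
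\frac{(fg-\kappa_1/\kappa_2)(\overline fg-\kappa_1/(q\kappa_2))}{(fg-1)(\overline fg-1)}
&=\frac{\prod_{i=5}^8(g-\nu_i/\kappa_2)}{\prod_{i=1}^4(g-1/\nu_i)},\\
\frac{(fg-\kappa_1/\kappa_2)(f\underline g-q\kappa_1/\kappa_2)}{(fg-1)(f\underline g-1)}
&=\frac{\prod_{i=5}^8(f-\kappa_1/\nu_i)}{\prod_{i=1}^4(f-\nu_i)}.
\end{aligned}
\end{equation}
Both define birational maps. Where a denominator vanishes, we read them with denominators cleared.

Our reductions lead to a linear $q$-difference system with the $3\times3$ coefficient
\begin{equation}\label{cubic}
\cA(\zeta)=\zeta^3I+\zeta^2A_1+\zeta A_2-hI,\qquad
\det\cA(\zeta)=\prod_{i=1}^9(\zeta-x_i).
\end{equation}
This system was introduced by Nobukawa \cite{Nob}. He found an action of $W(E_8^{(1)})$ on its parameters and conjectured that it lifts to the matrices. He left open whether the system gives a Lax form of $q$-P$(E_8)$. We answer both questions affirmatively. A scalar Lax form of $q$-P$(E_8)$ is due to Yamada \cite{Yamada}, and a general geometric theory of such Lax forms is due to Rains \cite{Rains}; see also \cite{OkR}. Our proofs are direct and do not use these results.

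Section 2 describes the hierarchy. In Section 3 we derive \eqref{E8} and \eqref{E7} from the case $N=3$ (Theorem \ref{thm:main}). In Section 4 we prove Nobukawa's conjecture (Theorem \ref{thm:weyl}) and use it to derive \eqref{E8} from the hierarchy of \cite{KK} with $N=6$ (Theorem \ref{thm:six}).

\section{The $q$-$\gl_N$ hierarchy with several first-order times}
We fix $q$ with $|q|>1$ and adopt the following conventions:
\begin{itemize}
\item[] (matrices) $e_k$ is the $k$-th unit vector, $I_k=e_k\,{}^te_k$, and $D(\alpha)=\diag[\alpha_1,\dots,\alpha_N]$. Scalars are identified with scalar matrices.
\item[] (shifts) $T_i$ replaces $x_i$ by $qx_i$.
\item[] (genericity) A property holds at \emph{generic} points of an irreducible variety if it holds outside a countable union of proper subvarieties.
\end{itemize}

Let $x=(x_1,\dots,x_M)$ be time variables, where $x_i$ is attached to a component $k(i)\in\{1,\dots,N\}$. We let $x$ run over one orbit of the shifts $T_i^{\pm1}$, on which
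\begin{equation}\label{nonres}
x_i\ne0,\qquad x_i/x_j\notin q^{\IZ}\quad(i\ne j).
\end{equation}
The unknowns are formal series with $N\times N$ coefficients,
\[
W(z;x)=I+W_1z^{-1}+\cdots,\qquad
\bar W(z;x)=\bar W_0+\bar W_1z+\cdots,\qquad \det\bar W_0\neq0 .
\]
The $q$-Sato equations are
\begin{gather}
R_i\widetilde W=(T_i\widetilde W)(I-zx_iI_{k(i)})\qquad(\widetilde W=W,\bar W),\label{Sato}\\
R_i(z)=V_i-zx_iI_{k(i)},\qquad
V_i=I-x_i\{(T_iW_1)I_{k(i)}-I_{k(i)}W_1\}.\label{V}
\end{gather}
The formula for $V_i$ is the $z^0$-term of \eqref{Sato} for $W$. Since we work with formal series, we make the normalization $\det V_i=1$ of \cite[Lemma 3]{KK} part of the definition.

For $M=N$ and $k(i)=i$, this is the hierarchy of \cite{KK} with the higher times set to zero. In general we allow several copies of the first time in each component, as in the $q$-KP hierarchy of \cite{KNY02}.

\begin{lemma}\label{lem:R}
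We have $\det R_i=1-zx_i$, and the kernel of $R_i(1/x_i)$ is spanned by
\begin{equation}\label{u}
u_i=e_{k(i)}+x_i(I-I_{k(i)})(T_iW_1)e_{k(i)} .
\end{equation}
\end{lemma}
\textit{Proof.} Deleting row and column $k(i)$ from $V_i$ leaves the identity matrix. Hence $\det R_i=\det V_i-zx_i$. The rows other than $k(i)$ give \eqref{u}. \qed

As in \cite{KK}, the similarity conditions are
\begin{equation}\label{sim}
W(qz;x)=q^{D(\alpha)}W(z;qx)q^{-D(\alpha)},\quad
\bar W(qz;x)=q^{D(\alpha)}\bar W(z;qx)q^{-D(\beta)} .
\end{equation}
A solution of the hierarchy satisfying \eqref{sim} is called a \emph{similarity solution}. Put $E(z)=\prod_i(I-zx_iI_{k(i)})$.

\begin{proposition}\label{prop:A}
For a similarity solution there is a polynomial matrix $A(z)$ such that
\begin{gather}
A(z)W(z)=W(qz)q^{D(\alpha)}E(z),\qquad
A(z)\bar W(z)=\bar W(qz)q^{D(\beta)}E(z),\label{AW}\\
\det A(z)=q^{\alpha_1+\dots+\alpha_N}\prod_{i=1}^M(1-zx_i).\label{detA}
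\end{gather}
It satisfies $(T_iA)(z)R_i(z)=R_i(qz)A(z)$ and $A(1/x_i)u_i=0$.
\end{proposition}
\textit{Proof.} Apply the $M$ shifts in turn, beginning with $T_i$. This gives $\widetilde W(z;qx)E=R\,\widetilde W(z;x)$, where $R$ is a product of shifted matrices $R_j$ with $R_i$ as its rightmost factor. By \eqref{sim} and Lemma \ref{lem:R}, $A=q^{D(\alpha)}R$ satisfies \eqref{AW}, \eqref{detA} and $A(1/x_i)u_i=0$. It is independent of $i$ by \eqref{AW}. The remaining relation follows from \eqref{AW} and \eqref{Sato}. \qed

Call $(A,W,\bar W)$ an \emph{admissible triple at $x$} if $A$ is polynomial and \eqref{AW}, \eqref{detA} hold at the single point $x$. The next statement, proved in the Appendix, supplies similarity solutions.

\begin{proposition}\label{prop:ext}
Suppose that admissible triples are given at the generic points of an irreducible variety, and that $x$, $q^{D(\alpha)}$ and the coefficients of $A$ and $W$ are rational functions on it. Suppose also that these functions are all regular at some point where $W=I$ and \eqref{nonres} holds. Then a generic member of the family extends to a similarity solution.
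\end{proposition}

\section{Similarity reduction of the $q$-$\gl_3$ hierarchy}
\subsection{Reduction to a $3\times3$ linear system}
Let $N=3$, $\beta=0$ and $M=3m$, where $m=2$ or $3$. We take
\[
(k(1),\dots,k(9))=(1,1,2,2,3,3,1,2,3),
\]
omitting the last three entries if $m=2$. Put $\theta_k=q^{\alpha_k}\prod_{k(i)=k}x_i$. The time evolution will be
\[
T=T_1T_2^{-1},
\]
which fixes each $\theta_k$. For $m=3$ we consider a $T$-orbit on which
\begin{equation}\label{hcond}
\theta_1=\theta_2=\theta_3=:h .
\end{equation}
For $m=2$ we impose no condition and put $h=0$.

By \eqref{AW}, $A(0)=I$ and the leading term of $A$ is $(-z)^m\diag[\theta_1,\theta_2,\theta_3]$. With $\omega=\zeta^{m-2}$, the matrix $\cA(\zeta)=\zeta^mA(1/\zeta)$ therefore satisfies
\begin{equation}\label{calA}
\cA(\zeta)=\zeta^m+\omega\,(\zeta A_1+A_2)-h,\qquad
\det\cA(\zeta)=\prod_{i=1}^{3m}(\zeta-x_i).
\end{equation}
For $m=3$ this is \eqref{cubic}. For $m=2$ we have $A_2=\diag[\theta_1,\theta_2,\theta_3]$.

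Let $\cM_m$ be the set of all pairs $(\cA,x)$ of this form in which the $x_i$ are distinct and non-zero. The \emph{parameters} of a pair are $(x,h)$ with $h^3=\prod x_i$ if $m=3$, and $(x,\theta)$ with $\theta_1\theta_2\theta_3=\prod x_i$ if $m=2$. The symmetric group acts on $\cM_m$ by relabelling the $x_i$. Transformations of $\cA$ will be considered up to conjugation by constant matrices.

\begin{lemma}\label{lem:irr}
The variety $\cM_m$ is irreducible.
\end{lemma}
The proof is in the Appendix.

Let $u_i$ and $v_i$ span the right and left kernels of $\cA(x_i)$. Then
\begin{equation}\label{Au}
\cA(\zeta)u_i=(\zeta-x_i)\{(\zeta^{m-1}+h/x_i)u_i+\omega y_i\},\qquad y_i=(A_1+x_i)u_i .
\end{equation}
Thus the linear form $w_j=\det(u_j,A_1u_j,\,\cdot\,)$ annihilates $\cA(\zeta)u_j$ for all $\zeta$. If $w_ju_i\neq0$, we define $F_{ij}$ and $f_{ij}$ by
\begin{equation}\label{F}
\frac{w_j\cA(\zeta)u_i}{w_ju_i}=(\zeta-x_i)F_{ij}(\zeta),\qquad
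F_{ij}=\zeta^{m-1}-f_{ij}\,\omega+\frac h{x_i}.
\end{equation}
The $f_{ij}$ are invariant under conjugation, and comparison of coefficients gives
\begin{equation}\label{fij}
\frac{w_jA_1u_i}{w_ju_i}=-x_i-f_{ij},\qquad
\frac{w_jA_2u_i}{w_ju_i}=x_if_{ij}+\frac h{x_i}.
\end{equation}
We call $\cA$ \emph{non-degenerate} if
\begin{equation}\label{nondeg}
w_ju_i\ne0,\qquad v_ju_i\neq0,\qquad\det(u_i,u_j,u_l)\ne0
\end{equation}
whenever $\{i,j,l\}=\{1,2,3\}$. We abbreviate
\[
F=F_{13},\quad G=F_{23},\quad \Phi=F_{31},\qquad f=f_{13},\quad\varphi=f_{31},
\]
and put $p(\zeta)=\prod_{i=4}^{3m}(\zeta-x_i)$ and $\chi(\xi)=\prod_{k=1}^3(\xi-\theta_k)$.

\begin{proposition}\label{prop:normal}
A non-degenerate $\cA$ is conjugate to
\begin{equation}\label{normal}
\begin{bmatrix}
(\zeta-x_1)F&0&\omega\ell_1\\
0&(\zeta-x_3)\Phi&\omega\ell_2\\
(\zeta-x_1)\omega&(\zeta-x_3)\omega&n
\end{bmatrix},
\end{equation}
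where $\deg\ell_1,\deg\ell_2\le1$ and $n$ is monic of degree $m$. For generic parameters and generic $(f,\varphi)$, there is exactly one such matrix with these data. A generic point of $\cM_m$ satisfies \eqref{nondeg} for all distinct $i,j,l$.
\end{proposition}
\textit{Proof.} The planes $\ker w_1$ and $\ker w_3$ meet in a line. By \eqref{Au} and \eqref{F}, this line is spanned by $y_1+fu_1$ and also by $y_3+\varphi u_3$. Scale $u_3$ so that these two vectors are equal, and call the common vector $e$. In the basis $u_1,u_3,e$ we obtain \eqref{normal}. Its determinant gives
\begin{equation}\label{det1}
(\zeta-x_2)p=F\Phi n-\omega^2(\ell_1\Phi+\ell_2F).
\end{equation}
For $m=2$, the characteristic polynomial of $\cA(0)$ gives in addition
\begin{equation}\label{det2}
\begin{aligned}
\chi(\xi)={}&(\xi-x_1f)(\xi-x_3\varphi)(\xi-n(0))\\
&+x_1\ell_1(0)(\xi-x_3\varphi)+x_3\ell_2(0)(\xi-x_1f).
\end{aligned}
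\end{equation}

Now let the parameters and $(f,\varphi)$ be generic. Equation \eqref{det1} prescribes $\ell_1$ modulo $F$ and $\ell_2$ modulo $\Phi$, and then determines $n$ by division. For $m=3$ this fixes the matrix, and $n(0)=-h$ follows from $h^3=\prod x_i$. For $m=2$, the missing values $\ell_1(0)$, $\ell_2(0)$ are given by \eqref{det2} at $\xi=x_1f$ and $\xi=x_3\varphi$. The two sides of \eqref{det2} are monic cubics, and they also agree at $\xi=0$ because $\theta_1\theta_2\theta_3=\prod x_i$. Hence they are equal.

The matrix just constructed has $u_1=e_1$, $u_3=e_2$, $w_3\propto{}^te_1$ and $w_1\propto{}^te_2$. So it has the prescribed $f,\varphi$, and $w_3u_1\ne0$. Since $F(x_2)\Phi(x_2)\ne0$, its first two columns show that $v_2u_1\neq0$, and its first two rows show that $\det(u_1,u_2,u_3)\neq0$. The last assertion follows by Lemma \ref{lem:irr} and relabelling. \qed

\begin{proposition}\label{prop:static}
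For non-degenerate $\cA$ there is a constant $c\neq0$ such that
\begin{gather}
c\,p\equiv-\omega\,G\,\Phi\pmod F,\label{st1}\\
c\,\chi(x_1f)=-x_1(x_1f-x_2f_{23})(x_1f-x_3\varphi)\qquad(\text{if }m=2).\label{st2}
\end{gather}
The parameters together with $(f_{13},f_{23})$ are birational coordinates on $\cM_m$ modulo conjugation.
\end{proposition}
\textit{Proof.} By \eqref{nondeg}, we may write $u_2={}^t(1,*,c)$ in the basis of \eqref{normal}, with $c\ne0$. The first row gives
\begin{equation}\label{row}
(\zeta-x_2)G=(\zeta-x_1)F+c\,\omega\ell_1 .
\end{equation}
If $F(x_2)=0$, the whole first row would vanish at $x_2$, and then $v_2u_3=0$. Hence $\zeta-x_2$ is invertible modulo $F$. Substituting \eqref{row} into \eqref{det1} now gives \eqref{st1}. Substituting \eqref{row} at $\zeta=0$ into \eqref{det2} at $\xi=x_1f$ gives \eqref{st2}.

Next fix generic parameters and $f$, and eliminate $c$. For $m=3$ let $t,t'$ be the zeros of $F$. Then \eqref{st1} prescribes the product of $G(t)/G(t')$ and $\Phi(t)/\Phi(t')$. These are non-constant M\"obius functions of $f_{23}$ and of $\varphi$, because $tt'=h/x_1$ differs from $h/x_2$ and $h/x_3$. For $m=2$ the same holds for $(x_1f-x_2f_{23})/(f-f_{23})$ and $(x_1f-x_3\varphi)/(f-\varphi)$. Thus $(f,\varphi)\mapsto(f,f_{23})$ is birational, and Proposition \ref{prop:normal} completes the proof. \qed

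\subsection{Relation with $q$-P$(E_8)$ and $q$-P$(E_7)$}
Let $\cA$ be non-degenerate. In a basis consisting of $u_1$ and a basis of $\ker v_2$, its first column vanishes at $x_1$ and its first row vanishes at $x_2$. In such a basis we set
\begin{equation}\label{Alam}
\cA_\lambda=\diag\Big[\frac{\zeta-x_2/\lambda}{\zeta-x_2},1,1\Big]\,\cA\
\diag\Big[\frac{\zeta-\lambda x_1}{\zeta-x_1},1,1\Big].
\end{equation}
This matrix again has the form \eqref{calA}, with the same $h$ or $\theta$. We label the zeros of its determinant as $(\lambda x_1,x_2/\lambda,x_3,\dots)$.

\begin{lemma}\label{lem:T}
For a similarity solution, $T\cA=(1\,2)\cA_\lambda$ with $\lambda=x_2/(qx_1)$.
\end{lemma}
\textit{Proof.} Put $S=T_2^{-1}(R_1R_2^{-1})$, so that $TA=S(qz)AS(z)^{-1}$. Since $k(1)=k(2)$, equation \eqref{Sato} shows that $S$ is regular at $z=\infty$. By Lemma \ref{lem:R}, $\det S=(\zeta-x_1)/(\zeta-x_2/q)$ with $\zeta=1/z$, and the only pole of $S$ is simple, with a residue of rank one. Hence
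\[
S(0)^{-1}S=I+\frac{K}{\zeta-x_2/q},\qquad \operatorname{rank}K=1,\quad
\operatorname{tr}K=\frac{x_2}q-x_1\neq0 .
\]
In a basis that diagonalizes $K$, this equals $\diag[(\zeta-x_1)/(\zeta-x_2/q),1,1]$. So $T\cA$ is conjugate to the right-hand side of \eqref{Alam}. Because $T\cA$ is polynomial, the first column of $\cA$ vanishes at $x_1$ and the first row at $x_2$. The basis is therefore of the required kind. \qed

As $(\cA_\lambda)_{1/\lambda}=\cA$, the formula of Lemma \ref{lem:T} defines a birational map $T$ of $\cM_m$ modulo conjugation. The following identity controls it. Put $x_0=h/(x_1x_2)$.

\begin{proposition}\label{prop:key}
Let $\cA$ and $\cA_\lambda$ be non-degenerate, and let $F_\lambda$ be the polynomial $F_{13}$ of $\cA_\lambda$. There is a constant $\eta$, independent of $\lambda$, such that
\begin{equation}\label{key}
\Phi=\{1+\eta(x_3-\lambda x_1)\}F_\lambda-(x_3-\lambda x_1)(\zeta-x_2/\lambda)L,
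\end{equation}
where $L=\eta(\omega-x_0)-x_0/x_3$.
\end{proposition}
\textit{Proof.} Take as a basis $u_1$ and the projections of $y_1$ and $u_3$ to $\ker v_2$ along $u_1$. These vectors are independent because $w_1u_3\neq0$. Since $v_2u_3\ne0$, we can scale $u_3$ so that its coordinates are $(1/(x_3-x_1),0,1)$. With $a=\omega-x_0$, we have
\[
\cA_\lambda=\begin{bmatrix}
(\zeta-\lambda x_1)(\zeta-x_2/\lambda)a&*&(\zeta-x_2/\lambda)r\omega\\
(\zeta-\lambda x_1)\omega&*&\omega\ell\\
0&*&(\zeta-x_3)\Phi
\end{bmatrix},
\]
where $r$ is a constant, $\deg\ell\le1$, and neither depends on $\lambda$. The condition $\cA(x_3)u_3=0$ says that
\[
a+r\omega=\frac{x_0}{x_3}(\zeta-x_3),\qquad \ell=\eta(\zeta-x_3)-1
\]
for some constant $\eta$. Put $\gamma=1/(x_3-\lambda x_1)$. Since $\gamma(\zeta-\lambda x_1)=\gamma(\zeta-x_3)+1$, we get
\[
\cA_\lambda\begin{bmatrix}\gamma\\0\\1\end{bmatrix}
=(\zeta-x_3)\begin{bmatrix}(\zeta-x_2/\lambda)(\gamma a+x_0/x_3)\\(\gamma+\eta)\omega\\ \Phi\end{bmatrix}.
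\]
The form $w_3$ of $\cA_\lambda$ is thus proportional to $(1,\sigma,-\gamma)$ for some $\sigma$, and it annihilates this vector. Therefore
\[
\gamma\Phi=(\zeta-x_2/\lambda)(\gamma a+x_0/x_3)+(\gamma+\eta)\sigma\omega,\qquad
F_\lambda=(\zeta-x_2/\lambda)a+\sigma\omega .
\]
Eliminating $\sigma\omega$ gives \eqref{key}. \qed

These preparations give the first main result.

\begin{theorem}\label{thm:main}
Take a similarity solution of the $q$-$\gl_3$ hierarchy as in Section 3.1, and assume that $\cA$ is non-degenerate along the $T$-orbit.
\begin{enumerate}
\item[(i)] If $m=3$ and \eqref{hcond} holds, then $f=f_{13}$ and $g=Tf_{23}$ solve $q$-P$(E_8)$ with time evolution $T$ and
\begin{equation}\label{par8}
\kappa_1=\frac h{x_1},\quad\kappa_2=\frac{qh}{x_2},\quad
(\nu_1,\dots,\nu_8)=\Big(qx_3,x_4,\dots,x_9,\frac h{x_1x_2}\Big).
\end{equation}
\item[(ii)] If $m=2$, then $f=f_{13}$ and $g=1/Tf_{23}$ solve $q$-P$(E_7)$ with time evolution $T$ and
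\begin{equation}\label{par7}
\begin{gathered}
\kappa_1=\frac1{x_1},\qquad\kappa_2=\frac q{x_2},\\
(\nu_1,\dots,\nu_8)=\Big(qx_3,x_4,x_5,x_6,\frac1{\theta_1},\frac1{\theta_2},\frac1{\theta_3},\frac1{x_1x_2}\Big).
\end{gathered}
\end{equation}
\item[(iii)] Every solution of \eqref{E8} or \eqref{E7} with generic parameters and initial values arises in this way.
\end{enumerate}
\end{theorem}
\textit{Proof.} Let $\lambda=x_2/(qx_1)$, $F^*=TF_{23}$ and $f^*=Tf_{23}$. By Lemma \ref{lem:T}, $F_\lambda=F^*$. Put $\delta=x_1-x_2/q$ and $\mu=1+\eta(x_3-x_2/q)$. Using \eqref{key} for $\cA$ and then for $\cA_\lambda$, we find
\begin{equation}\label{cong}
\Phi\equiv(x_1-x_3)(\zeta-x_2)L,\qquad
\mu F^*\equiv\delta(\zeta-qx_3)L\pmod F .
\end{equation}
Together with \eqref{st1}, this gives
\begin{equation}\label{master}
(\zeta-qx_3)\,p\equiv C\,\omega(\zeta-x_2)\,GF^*\pmod F,\qquad
C=\frac{(x_3-x_1)\mu}{c\,\delta}.
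\end{equation}
The argument applies equally to $\cA_\lambda$, for which the constant $\lambda$ is replaced by $1/\lambda$. Hence the relations obtained by eliminating $C$ remain true under the substitution
\begin{equation}\label{subst}
(x_1,x_2;\,f,f_{23},f^*)\longmapsto(x_2/q,\,qx_1;\,f^*,Tf,f).
\end{equation}

(i) Multiply \eqref{master} by $\zeta-x_0$, and use $(\zeta-x_0)(\zeta-x_2)\equiv(f-x_0-x_2)\zeta$ modulo $F$. At both zeros $t$ of $F$ we obtain
\[
\mathcal U(t)=C(f-x_0-x_2)\,[\underline g,\kappa_2/q]_t\,[g,\kappa_2]_t .
\]
This implies the second equation of \eqref{E8}, and \eqref{subst} turns it into the first.

(ii) Here $F=\zeta-f$ and $L=\eta$. With $\Omega=f+\eta x_3(f-x_2)$, the relations \eqref{cong} give
\[
x_1f-x_3\varphi=(x_1-x_3)\Omega,\qquad \mu(x_1f-x_2f^*/q)=\delta\,\Omega .
\]
So \eqref{st2} becomes $\chi(x_1f)=Cx_1(x_1f-x_2f_{23})(x_1f-x_2f^*/q)$. Eliminating $C$ by \eqref{master}, we get
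\[
\frac{\big(f-\frac{x_2}{qx_1}f^*\big)\big(f-\frac{x_2}{x_1}f_{23}\big)}{(f-f^*)(f-f_{23})}
=\frac{(f-x_2)\prod_k(f-\theta_k/x_1)}{(f-qx_3)\,p(f)},
\]
which is the second equation of \eqref{E7}. Under \eqref{subst} it becomes
\[
\frac{(1-\kappa_2fg/\kappa_1)(1-q\kappa_2\overline fg/\kappa_1)}{(1-fg)(1-\overline fg)}
=\frac{\prod_{i=5}^8(1-\kappa_2g/\nu_i)}{\prod_{i=1}^4(1-\nu_ig)} .
\]
This is the first equation, since \eqref{par7} satisfies $\kappa_1^2\kappa_2^2=q\prod\nu_i$.

(iii) Formula \eqref{par8} is a bijection between the two parameter sets, with $h=\kappa_1\kappa_2/(q\nu_8)$. Formula \eqref{par7} gives all parameters with $\kappa_1\kappa_2=q\nu_8$. This is no restriction, because \eqref{E7} is unchanged when $\kappa_1,\kappa_2,\nu_5,\dots,\nu_8$ are multiplied by a common factor. By Proposition \ref{prop:static}, generic parameters and initial values $(f,\underline g)$ are realized by a generic point of $\cM_m$.

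At this point put $A(z)=z^m\cA(1/z)$ and $q^{\alpha_k}=\theta_k/\prod_{k(i)=k}x_i$, where $\theta_k=h$ if $m=3$. Equations \eqref{AW} determine $W$ and $\bar W$ recursively, with $\bar W_0=I$. The only divisions are by $\theta_k-q^{-j}\theta_l$ and $1-q^j$ for $j\ge1$. At the diagonal points $\cA=\diag[\prod_{k(i)=k}(\zeta-x_i)]_{k=1,2,3}$ we have $W=I$. Proposition \ref{prop:ext} therefore gives a similarity solution with the prescribed initial values. It is non-degenerate along the whole orbit, by Proposition \ref{prop:normal} and the birationality of $T$. \qed

\begin{corollary}
The solutions in Theorem \ref{thm:main} are expressed through $W_1$ alone by
\[
f_{i3}=\frac1{x_i}\,\frac{\det(u_3,A_2u_3,A_2u_i)}{\det(u_3,A_2u_3,u_i)}-\frac h{x_i^2}\qquad(i=1,2).
\]
Here $u_i$ is given by \eqref{u}, $A_2=\diag[\theta_1,\theta_2,\theta_3]$ for $m=2$, and
\[
A_2=h\Big\{(1-q^{-1})W_1+\sum_{i=1}^9x_i^{-1}I_{k(i)}\Big\}\qquad\text{for }m=3 .
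\]
\end{corollary}
\textit{Proof.} We have $A_2u_3\equiv-x_3A_1u_3$ modulo $u_3$, so the first formula is \eqref{fij}. The expression for $A_2$ is the $z^2$-term of \eqref{AW}. \qed

\section{Similarity reduction of the $q$-$\gl_6$ hierarchy}
The additional times can be avoided by raising the rank. The flow then acts on \eqref{cubic} by moving a linear factor, in the manner of Borodin \cite{Borodin}. We first show that such a move is conjugate to $T$.

\subsection{Affine Weyl group symmetry}
In this subsection $\cA$ is a generic point of $\cM_3$. For a set $J$ of three labels, define $X$ by $Xu_j=x_ju_j$ $(j\in J)$. Then
\[
\cA=B(\zeta)(\zeta-X),\qquad B(\zeta)=\zeta^2+\zeta b+hX^{-1}
\]
with a constant matrix $b$. We define
\[
S_J(\lambda)\cA=(\zeta-\lambda X)B(\zeta),\qquad
s_J=S_J(\tau),\qquad \tau=\frac h{\det X}.
\]
The map $S_J(\lambda)$ multiplies $h$ and the $x_j$ $(j\in J)$ by $\lambda$. By transposition, a generic $\cA$ also has a unique monic left factor belonging to $J$. Hence $S_J(\lambda)$ and $s_J$ are birational.

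\begin{lemma}\label{lem:inv}
The map $s_J$ preserves $f_{jl}$ for $j\in J$ and $l\notin J$.
\end{lemma}
\textit{Proof.} We may take $J=\{1,2,3\}$. Use the basis $u_1,u_2,u_3$, scaled so that $u_l=(x_l-X)^{-1}\one$, where $\one={}^t(1,1,1)$. Put $\rho=(x_2-x_3,x_3-x_1,x_1-x_2)$. The rows $\rho$ and $\rho X$ span the annihilator of $\one$, and the Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
h\,\rho X^{-1}\one=\tau\,\rho X^2\one .
\end{equation}
Since $w_lu_l=0$, we can write $w_l=\rho(x_l-X)H$ with $H=c_1-c_2X$. The matrix $H$ is invertible because $w_lu_j\ne0$ for $j\in J$.

Let $Z=\diag[f_{1l},f_{2l},f_{3l}]$. By \eqref{fij},
\[
w_lA_1=-w_l(X+Z),\qquad w_lA_2=w_l(XZ+hX^{-1}).
\]
Both rows annihilate $u_l$. With \eqref{CH}, this means that
\[
\rho HZ\one=c_2\,\rho X^2\one,\qquad \rho XHZ\one=-c_1\tau\,\rho X^2\one .
\]
Hence the diagonal matrix
\begin{equation}\label{Gamma}
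\Gamma=HZ+c_1\tau X-c_2(h/\tau)X^{-1}
\end{equation}
satisfies $\rho\Gamma\one=\rho X\Gamma\one=0$, and is therefore a scalar.

Mark the data of $s_J\cA$ with a hat. We have $\hat A_1=b-\tau X$, $\hat A_2=hX^{-1}-\tau Xb$ and $\hat u_l=\one$. From $B(x_l)\one=0$ we get
\[
\hat A_1\one=-(x_l+hX^{-1}/x_l+\tau X)\one .
\]
By \eqref{CH}, the row $\rho(x_l-X)$ annihilates both $\one$ and $\hat A_1\one$, so we may take it as $\hat w_l$. Since $A_1=b-X$, it follows that
\[
\hat w_l\{\Gamma+c_1\hat A_1+(c_2/\tau)\hat A_2\}=\hat w_lH(b+Z)=w_l(b+Z)=0 .
\]
Evaluate this row on $\hat u_j$ and use \eqref{fij}. The result is
\[
\Gamma=(c_1-c_2x_j)\hat f_{jl}+c_1\tau x_j-\frac{c_2h}{\tau x_j}.
\]
Comparison with \eqref{Gamma} gives $\hat f_{jl}=f_{jl}$. \qed

Let $s_0$ be the transformation of \eqref{cubic} defined in \cite[Theorem 4.4]{Nob} by means of the $q$-middle convolution, an operation that goes back to \cite{SY}. In the Appendix we recall the definition and show that
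\begin{equation}\label{s0}
(s_0\cA)(\zeta)=\tau^{-3}(s_{123}\cA)(\tau\zeta),\qquad\tau=\frac h{x_1x_2x_3}.
\end{equation}

\begin{theorem}\label{thm:weyl}
On $\cM_3$ modulo conjugation we have
\begin{equation}\label{braid}
s_J^2=1,\qquad s_{ikl}\,(i\,j)\,s_{ikl}=s_{jkl}\qquad(i,j,k,l\text{ distinct}).
\end{equation}
The map $s_0$ and the relabellings $s_i=(i\ \,i{+}1)$, $1\le i\le8$, define a birational action of $W(E_8^{(1)})$. Thus \cite[Conjecture 4.7]{Nob} holds.
\end{theorem}
\textit{Proof.} On the parameters, $s_{ikl}$ acts by $x_i\mapsto h/(x_kx_l)$, cyclically in $i,k,l$, and by $h\mapsto h^2/(x_ix_kx_l)$. Substitution shows that \eqref{braid} holds there. Take $r\notin\{i,j,k,l\}$. By Lemma \ref{lem:inv}, the maps $s_{ikl}$, $s_{jkl}$ and $(i\,j)$ all fix $f_{kr}$ and $f_{lr}$. These are coordinates by Proposition \ref{prop:static}, so \eqref{braid} follows.

By \eqref{s0}, $s_0$ commutes with $s_i$ for $i\ne3$. A rescaling of $\zeta$ commutes with $s_{123}$ and $s_3$ and does not change $\tau$. So \eqref{braid} shows that $s_0^2$ and $(s_0s_3)^3$ act as rescalings. They are trivial, because $s_0$ and $s_3$ fix $x_1$. \qed

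The relation $s_0^2=1$ and the commutation relations were proved in \cite[Proposition 4.6]{Nob}. The new part is the braid relation, which we now apply.

\begin{proposition}\label{prop:conj}
$s_{247}\,T=S_{147}(q)\,s_{247}$.
\end{proposition}
\textit{Proof.} Put $s=s_{247}$ and $\tau=h/(x_2x_4x_7)$. In the basis of \eqref{Alam}, split off the left factor of $\cA$ belonging to $\{2,4,7\}$. Since $v_2={}^te_1$ and $u_1=e_1$, we obtain
\[
\cA_\lambda=(\zeta-X_\lambda)\,B_0\,\diag[\zeta-\lambda x_1,1,1],\qquad
X_\lambda=\begin{bmatrix}x_2/\lambda&0\\ y&Y\end{bmatrix}.
\]
Here the polynomial matrix $B_0$, the column $y$ and the $2\times2$ matrix $Y$ do not depend on $\lambda$. As $s=s^{-1}$, the map $s$ moves the left factor to the right and replaces $X_\lambda$ by $\lambda\tau X_\lambda$. We have
\[
\diag[\zeta-\lambda x_1,1,1](\zeta-\lambda\tau X_\lambda)
=\diag[\zeta-\tau x_2,1,1](\zeta-\lambda X'),\quad
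X'=\begin{bmatrix}x_1&0\\ \tau y&\tau Y\end{bmatrix}.
\]
Hence $s\cA_\lambda=B'(\zeta)(\zeta-\lambda X')$ with $B'$ independent of $\lambda$, and the right factor belongs to $\{1,4,7\}$. For this matrix, the multiplier in the definition of $s_{147}$ is
\[
\frac{\lambda\tau h}{\lambda^3\tau^2x_1x_4x_7}=\frac{x_2}{\lambda^2x_1}.
\]
It equals $q/\lambda$ when $\lambda=x_2/(qx_1)$. By Lemma \ref{lem:T} and \eqref{braid},
\[
sT\cA=s\,(1\,2)\cA_\lambda=s_{147}\,s\cA_\lambda=(\zeta-qX')B'=S_{147}(q)\,s\cA,
\]
as claimed. \qed

\subsection{Relation with $q$-P$(E_8)$}
We now take $N=M=6$ and $k(i)=i$, which is the hierarchy of \cite{KK}. Consider a similarity solution with
\begin{equation}\label{six}
q^{D(\beta)}=\diag[1,1,1,t,t,t],\qquad
q^{\alpha_j}x_j=q^{\alpha_{j+3}}x_{j+3}=:x_{j+6}\quad(j=1,2,3),
\end{equation}
where $t\neq1$. The second condition is preserved by $\hat T=T_1T_4$. The multiplicities in \eqref{six} are those of Boalch's Fuchsian system for the additive equation of type $E_8^{(1)}$ \cite{Boalch}.

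By \eqref{AW}, $A(z)=U-zD$, where $D=\diag[x_7,x_8,x_9,x_7,x_8,x_9]$ and $U=\bar W_0q^{D(\beta)}\bar W_0^{-1}$. Let $P$ consist of the last three columns of $(t-1)\bar W_0$, and $Q$ of the last three rows of $\bar W_0^{-1}$. Then $U=I+PQ$ and $QP=t-1$. Following the $q$-Laplace transformation and projection used in \cite{KK}, we set
\begin{equation}\label{Lap}
\cR(\zeta)=I+\zeta Q(\zeta-D)^{-1}P,\qquad
\cA(\zeta)=t^{-1}\prod_{j=7}^9(\zeta-x_j)\cdot\cR(\zeta).
\end{equation}
We have $\cR(0)=I$, $\cR(\infty)=t$ and $\det\cR=\det(\zeta U-D)/\det(\zeta-D)$. Therefore $\cA$ has the form \eqref{cubic} with $h=x_7x_8x_9/t$. Up to conjugation, it depends only on the simultaneous conjugacy class of $(U,D)$.

\begin{lemma}\label{lem:six}
If $\cA$ is generic, then $\hat T\cA=S_{147}(q)\cA$.
\end{lemma}
\textit{Proof.} By \eqref{Sato}, the matrix $R=(T_4R_1)R_4$ equals $R(0)-z(x_1I_1+x_4I_4)$. Write $R=R(0)(I-zK)$, so that $KD=x_7K$. The relation $(\hat TA)R=R(qz)A$ shows that $\hat TA$ is conjugate to $U-zD'$, where
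\[
D'-D=qKU-UK,\qquad D'K=qx_7K .
\]
Define $\cR'$ by \eqref{Lap} with $D'$ in place of $D$. Put
\[
K_0=QKP,\quad K_1=\zeta Q(\zeta-D')^{-1}UKP,\quad K_2=\zeta QKU(\zeta-D)^{-1}P .
\]
The resolvent identity and $PQ=U-I$ give
\begin{gather*}
\cR'-\cR=\frac{qK_2}{\zeta-qx_7}-\frac{K_1}{\zeta-x_7},\\
\cR'K_0=K_1-\frac{qx_7K_0}{\zeta-qx_7},\qquad
K_0\cR=K_2-\frac{x_7K_0}{\zeta-x_7}.
\end{gather*}
Combining them, we get
\[
\cR'\Big(I+\frac{K_0}{\zeta-x_7}\Big)=\Big(I+\frac{qK_0}{\zeta-qx_7}\Big)\cR .
\]
With $X=x_7-K_0$, this reads $(\hat T\cA)(\zeta-X)=(\zeta-qX)\cA$.

Taking determinants, we see that $\det(\zeta-X)/\prod_{j=1,4,7}(\zeta-x_j)$ is invariant under $\zeta\mapsto q\zeta$. It is therefore equal to $1$. In particular $X$ and $qX$ have no common eigenvalue. So $\cA(\zeta-X)^{-1}=(\zeta-qX)^{-1}\hat T\cA$ has no finite poles, which proves the lemma. \qed

\begin{theorem}\label{thm:six}
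Take a similarity solution of the $q$-$\gl_6$ hierarchy satisfying \eqref{six}, and assume that the matrix $\cA$ of \eqref{Lap} is generic. Then
\[
f=f_{13}(s_{247}\cA),\qquad g=\hat T\big(f_{23}(s_{247}\cA)\big)
\]
solve $q$-P$(E_8)$ with time evolution $\hat T=T_1T_4$ and
\begin{gather*}
\kappa_1=\frac{h^2}{x_1x_2x_4x_7},\qquad\kappa_2=\frac{qh}{x_2},\\
(\nu_1,\dots,\nu_8)=\Big(qx_3,\frac h{x_2x_7},x_5,x_6,\frac h{x_2x_4},x_8,x_9,\frac h{x_1x_2}\Big).
\end{gather*}
Every solution with generic parameters and initial values arises in this way.
\end{theorem}
\textit{Proof.} By Lemma \ref{lem:six} and Proposition \ref{prop:conj}, $\hat T$ acts on $s_{247}\cA$ as the birational map $T$. The proof of Theorem \ref{thm:main}(i) uses only this map, and so gives the first assertion.

For the converse, let $\mathcal N$ be the variety of all $(t,U,D,x_1,\dots,x_6)$ of the following kind. The matrix $U$ is conjugate to $\diag[1,1,1,t,t,t]$ with $t\ne0,1$. The matrix $D$ is as above, with distinct non-zero $x_7,x_8,x_9$. The numbers $x_1,\dots,x_6$ are the zeros of $\det(\zeta U-D)$, assumed simple. Then $\mathcal N$ is an unramified covering of an irreducible variety. Let $\mathcal N^\circ$ be the part on which all nine $x_i$ are distinct.

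Given a point of $\cM_3$ with $t=x_7x_8x_9/h\neq1$, we can write
\[
\frac{t\,\cA}{\prod_{j=7}^9(\zeta-x_j)}=I+\zeta\sum_{j=7}^9\frac{C_j}{\zeta-x_j},\qquad
\operatorname{rank}C_j=2,\quad\sum_jC_j=t-1 .
\]
Factor each $C_j$ through $\IC^2$. The choices form a torsor under the connected group $GL_2^3$. Each choice gives matrices $P,Q$ satisfying \eqref{Lap}, and hence a point of $\mathcal N^\circ$ with $U=I+PQ$. Every point of $\mathcal N^\circ$ is obtained in this way. By Lemma \ref{lem:irr}, $\mathcal N^\circ$ is irreducible. It is the preimage of a non-empty open subset of the base, so it is dense and $\mathcal N$ is irreducible.

On $\mathcal N$ put $A=U-zD$ and $q^{\alpha_k}=D_{kk}/x_k$. For generic $t,x_7,x_8,x_9$, equations \eqref{AW} are solved recursively as before, starting from any $\bar W_0$ that diagonalizes $U$ to $q^{D(\beta)}$. At the points with $U=q^{D(\alpha)}=q^{D(\beta)}$ we have $W=I$. By Proposition \ref{prop:ext}, a generic point of $\cM_3$ thus comes from a similarity solution. Since $s_{247}$ is birational, Proposition \ref{prop:static} finishes the proof. \qed

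\section{Concluding remarks}
We have extended the similarity reduction of \cite{KK} from $q$-Painlev\'e VI to $q$-P$(E_8)$, and have shown that it gives the generic solution. In particular \eqref{cubic} and \eqref{Alam} provide a $3\times3$ Lax form of \eqref{E8}.

The choice of the variables $f_{ij}$ was guided by the description of discrete Painlev\'e equations through moving plane cubics \cite{KMNOY}. The relevant cubic is $\det(p_0+p_1A_1+p_2A_2)=0$. It meets the nodal cubic $(\zeta^3-h:\zeta^2:\zeta)$ at the nine points $\zeta=x_i$, and $f_{ij}$ parametrizes the lines through the $i$-th point.

Our converse statements concern generic data only. We have not treated the elliptic Painlev\'e equation, nor the question on $\tau$-functions raised in \cite{KK}.

\appendix
\section*{Appendix}
We give the three proofs that were postponed. For systems of degree one, the steps in the first proof are studied in detail in \cite{Ma}.

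\medskip\noindent
\textit{Proof of Proposition \ref{prop:ext}.}
Let $(A,W,\bar W)$ be admissible at $x$, and put $k=k(i)$. Suppose that the kernel vector $u$ of $A(1/x_i)$ has non-zero $k$-th entry. Define $R=V-zx_iI_k$ as follows. The columns of $V$ other than the $k$-th are those of $I+x_iI_kW_1$, and the $k$-th column is fixed by $R(1/x_i)u=0$. Then $\det R=1-zx_i$. Set
\begin{equation}\label{step}
\widetilde W'=R\widetilde W(I-zx_iI_k)^{-1},\qquad A'=R(qz)AR(z)^{-1}.
\end{equation}
Expansion at $z=\infty$ shows that $W'=I+O(z^{-1})$. The residue of $R^{-1}$ has image $\IC u$, so $A'$ is polynomial. Thus \eqref{step} is an admissible triple at $T_ix$.

In the opposite direction, start from an admissible triple $(A',W',\bar W')$ at $T_ix$. Suppose that the left kernel vector $v$ of $A'(1/(qx_i))$ has non-zero $k$-th entry. Take the rows of $V$ other than the $k$-th from $I-x_iW_1'I_k$, and fix the $k$-th row by $vR(1/x_i)=0$. Solving \eqref{step} for $(A,W,\bar W)$ gives an admissible triple at $x$, for the same reasons.

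If $W=I$, then $A$ is diagonal, both steps are possible, and they again give $W=I$. So any finite sequence of steps is given by rational functions that are regular at the distinguished point. There are countably many sequences, so all of them can be applied to a generic member of the family.

We claim that two admissible triples at the same point coincide if $W'=SW$ and $\bar W'=S\bar W$ for a rational matrix $S$. Indeed, $S$ is regular at $0$, $S(\infty)=I$, and $A'(z)S(z)=S(qz)A(z)$. Suppose that $S$ has poles on some $q^{\IZ}$-orbit, and let $z_+$ and $z_-$ be those of largest and smallest modulus. The last relation forces $\det A'(z_+)=0$ and $\det A(z_-/q)=0$. This contradicts \eqref{nonres} and \eqref{detA}. Hence $S=I$.

By the claim, the triple reached at a point does not depend on the sequence of steps. We therefore obtain a solution of \eqref{Sato}. Finally,
\[
\big(q^{-D(\alpha)}A(qz)q^{D(\alpha)},\ q^{-D(\alpha)}W(qz)q^{D(\alpha)},\ q^{-D(\alpha)}\bar W(qz)q^{D(\beta)}\big)
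\]
is admissible at $qx$. By \eqref{AW}, its last two entries equal $q^{-D(\alpha)}A\widetilde WE^{-1}$. By the claim it is the triple reached at $qx$, which is \eqref{sim}. \qed

\medskip\noindent
\textit{Proof of Lemma \ref{lem:irr}.}
Forgetting the labels makes $\cM_m$ an unramified $\mathfrak S_{3m}$-covering of an open subset of an affine space. It suffices to show that $\cM_m$ is connected. The points $\cA=\diag[d_1,d_2,d_3]$ with $d_k=\prod_{k(i)=k}(\zeta-x_i)$ form a connected set. Let $\cM'$ be the component containing them.

Let $k(i)\ne k(j)$, say $k(i)=1$ and $k(j)=2$. Choose such a diagonal matrix with $x_i=x_j$ and no other coincidence. In a small ball around it, the matrices whose determinant has simple zeros form a connected set that contains diagonal matrices, and the other zeros are single-valued. Insert $\varepsilon_1\omega$ and $\varepsilon_2\omega$ in the positions $(1,2)$ and $(2,1)$. The determinant becomes $(d_1d_2-\varepsilon_1\varepsilon_2\omega^2)d_3$, so a small loop of $\varepsilon_1$ around $0$ exchanges the two nearby zeros. Hence $(i\,j)$ preserves $\cM'$. These transpositions generate $\mathfrak S_{3m}$, so $\cM'=\cM_m$. \qed

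\medskip\noindent
\textit{Proof of \eqref{s0}.}
The data $x$, $e_i$, $\kappa$, $A$, $q^\lambda$ of \cite{Nob} are our $\zeta$, $-x_i$, $-1/h$, $-\cA/h$, $\tau$. In our notation, $s_0$ is defined as follows. Write
\[
\cR=\frac{\cA}{\tau\prod_{j=1}^3(\zeta-x_j)}=I+\zeta\sum_{j=1}^3\frac{C_j}{\zeta-x_j}.
\]
Let $\hat C_j$ send $(y_1,y_2,y_3)\in(\IC^3)^3$ to the vector whose only non-zero block is the $j$-th, equal to $\tau\sum_iC_iy_i+(\tau-1)y_j$. Put $\mathcal K=\bigoplus_j\ker C_j$ and $\mathcal L=\ker\sum_j\hat C_j$. In $\cR$, replace each $C_j$ by the map that $\hat C_j$ induces on $\IC^9/(\mathcal K+\mathcal L)$. Multiplying the result by $\prod_{j=1}^3(\zeta-x_j)$ and normalizing it to be monic gives $s_0\cA$. Since $\sum C_j=\tau^{-1}-1\neq0$, we have $\mathcal L=\{(y,y,y)\}$.

Write $\cA=B(\zeta)(\zeta-X)$ with $X=\diag[x_1,x_2,x_3]$, and put
\[
\Delta=\det(\zeta-X)\,(\zeta-X)^{-1}=\zeta^2+\zeta d+K .
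\]
Then $B=\zeta^2+\zeta b+\tau K$ and $\cR=\tau^{-1}B\Delta^{-1}=I+\zeta Q(\zeta-D)^{-1}P$, where
\[
D=\begin{bmatrix}0&I\\-K&-d\end{bmatrix},\qquad
P=\begin{bmatrix}0\\I\end{bmatrix},\qquad
Q=\big[\,b/\tau-d,\ \ \tau^{-1}-1\,\big].
\]
The matrix $D$ is diagonalizable with eigenvalues $x_1,x_2,x_3$, and its spectral projections $E_j$ have rank two. The matrices $C_j=QE_jP$ also have rank two. Hence $(y_j)\mapsto\sum E_jPy_j$ maps $\IC^9$ onto $\IC^6$ with kernel $\mathcal K$. This map sends $\mathcal L$ to $\operatorname{im}P$, and it carries $\hat C_j$ to
\[
E_j(\tau PQ+\tau-1)=E_jP'Q',\qquad
P'=\begin{bmatrix}\tau-1\\ b-\tau d\end{bmatrix},\quad Q'=[\,I,\ 0\,].
\]
As $\ker Q'=\operatorname{im}P$, the induced maps are $Q'E_jP'$. Using $Q'(\zeta-D)^{-1}=\Delta^{-1}[\,\zeta+d,\ I\,]$, we find that the new matrix is
\[
I+\zeta Q'(\zeta-D)^{-1}P'=\Delta^{-1}(\tau\zeta^2+\zeta b+K)=\tau^{-1}\Delta^{-1}B(\tau\zeta).
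\]
Thus $s_0\cA=\tau^{-2}(\zeta-X)B(\tau\zeta)$, which is \eqref{s0}. \qed

\end{document}
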